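\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{algo}{Algorithm}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Best}{\mathrm{Best}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Tight Welfare Bounds for One-sided Matching with Threshold Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider assigning $n$ objects to $n$ agents who rank the objects and answer yes/no questions about whether a value reaches a threshold. The matching must satisfy a given notion of efficiency, and its welfare is compared with that of the best matching satisfying the notion. For unit-sum valuations and one non-adaptive query per (agent, object) pair, Ma, Menon and Larson left a gap between $\Omega(\sqrt n)$ and $O(n^{2/3})$. We show that the optimal ratio is $\Theta(\sqrt n)$ for Pareto optimal matchings. For rank-maximal, max-cardinality rank-maximal and fair matchings it is $\Theta(n)$, so the upper bound claimed for these notions does not hold. More generally, for every number $k\ge1$ of queries per pair, we determine the excess of the optimal ratio over $1$ up to absolute constants, for unit-sum and for unit-range valuations. We also give an adaptive algorithm that, for fixed $\epsilon$, finds a Pareto optimal $(1+\epsilon)$-approximation with $O(\log n)$ queries per agent. This number is optimal. It was previously known to suffice only for a ratio of $2+\epsilon$, even with queries that reveal exact values.
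\end{abstract}

\section{Introduction}

In a one-sided matching problem, such as the allocation of houses or of tasks, each agent receives at most one object and only the agents have preferences. The agents usually report rankings, and the designer picks a matching that is efficient with respect to them, for example a Pareto optimal or a rank-maximal one. Two such matchings can differ greatly in welfare, because rankings do not show how much an agent cares.

Ma, Menon and Larson \cite{MML} proposed to supplement the rankings with \emph{threshold queries}, which ask whether an agent's value for an object is at least a given number. Their main setting allows one query per (agent, object) pair, with all queries fixed before any answer is seen. For unit-sum valuations and four notions of efficiency, they state an $O(n^{2/3})$-approximation and an $\Omega(\sqrt n)$ lower bound, and they ask for the gap to be closed.

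Our answer starts from the fact that a ``No'' can certify a high value. Suppose that an agent's values sum to $1$ and she says that her second choice is worth less than $1/(10n)$. Then her first choice is worth more than $0.9$. We choose thresholds so that whenever the answers leave a value poorly determined, they certify a first-choice value large enough to pay for the error. Under Pareto optimality we are free to collect that value. The three stronger notions may forbid giving the agent her first choice, and this changes the optimal ratio.

\subsection{Our contributions}

We call rank-maximal, max-cardinality rank-maximal and fair matchings \emph{signature-based}. Fix a notion and a normalization. Let $\mathcal L^*(n,k)$ be the best approximation ratio of a deterministic non-adaptive algorithm that asks at most $k$ queries per pair. Put
\[
d=\begin{cases}2&\text{for a signature-based notion with unit-sum valuations,}\\ 1&\text{in all other cases.}\end{cases}
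\]

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for each of the four notions, both normalizations, all $n\ge n_0$ and all $k\ge1$,
\[
\tfrac1{400}\bigl(n^{d/(k+1)}-1\bigr)\;\le\;\mathcal L^*(n,k)-1\;\le\;12\bigl(n^{d/(k+1)}-1\bigr).
\]
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c}
 & $k=1$, in \cite{MML} & $k=1$, here & every $k\ge1$, here\\ \hline
Pareto optimal, unit-sum & $\Omega(\sqrt n)$, $O(n^{2/3})$ & $\Theta(\sqrt n)$ & $1+\Theta(n^{1/(k+1)}-1)$\\
signature-based, unit-sum & $\Omega(\sqrt n)$, $O(n^{2/3})$ claimed & $\Theta(n)$ & $1+\Theta(n^{2/(k+1)}-1)$\\
all four notions, unit-range & $\Theta(\sqrt n)$ & $\Theta(\sqrt n)$ & $1+\Theta(n^{1/(k+1)}-1)$
\end{tabular}
\caption{Optimal ratios with $k$ non-adaptive queries per (agent, object) pair.}
\label{tab:summary}
\end{table}

The algorithms allow ties and incomplete lists, and the lower bound holds already for strict and complete lists. Table~\ref{tab:summary} compares Theorem~\ref{thm:main} with the earlier bounds. We single out three consequences and one further result.

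\begin{itemize}
\item For unit-sum valuations, asking each agent whether her $r$-th choice is worth at least $1/(3r\sqrt n)$ gives a Pareto optimal $4\sqrt n$-approximation (Theorem~\ref{thm:po}). This matches the lower bound of \cite{MML}.
\item For the signature-based notions with unit-sum valuations, the optimal ratio with one query per pair is $\Theta(n)$. This contradicts \cite[Thm.~6]{MML}. Section~\ref{sec:lb} identifies the step of that proof which fails.
\item In every case and for every $\epsilon\in(0,1]$, a $(1+\epsilon)$-approximation takes $\Theta(\epsilon^{-1}\log n)$ non-adaptive queries per pair.
\item With adaptive queries, a Pareto optimal $(1+\epsilon)$-approximation can be found with $O(\epsilon^{-1}\log n+\epsilon^{-3}\log^2(2/\epsilon))$ queries per \emph{agent} (Theorem~\ref{thm:adaptive}). The bound in \cite{MML} is $O(\epsilon^{-1}\log n\log(n/\epsilon))$. For $\epsilon\ge(\log n)^{-1/3}$ our bound is $O(\epsilon^{-1}\log n)$, and this is optimal even if queries reveal exact values (Theorem~\ref{thm:lbadaptive}).
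\end{itemize}

\subsection{Related work}

The model is that of \cite{MML}, and we reuse several ideas from that paper. These are thresholds that depend on the rank, optimizing lower estimates of the values, and lower bounds built from blocks that contain two indistinguishable agents. For Pareto optimality, the approximation ratio is the \emph{distortion} of Procaccia and Rosenschein \cite{PR}.

Latifian and Voudouris \cite{LV} study unit-sum agents who give no rankings and compare every object with the same $k$ thresholds. They prove distortion $\Theta(n^{1/k})$ for deterministic mechanisms and $\Theta(n^{1/(k+1)})$ for randomized ones. Their deterministic mechanism can be run in our model, and for $k\ge2$ it gives the best earlier bound that we know for Pareto optimal matchings. Theorem~\ref{thm:po} reaches their randomized exponent deterministically. Their lower bounds do not cover algorithms that see rankings or vary the thresholds.

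Another line of work uses \emph{value queries}, which return exact values. Amanatidis et al.\ \cite{ABFV} obtain constant distortion with $O(\log^2n)$ such queries per agent, and Ebadian and Shah \cite{ES} obtain $O(\lambda n^{1/\lambda})$ with $\lambda$ queries. Very recently, Amanatidis, Filos-Ratsikas and Voudouris \cite{AFV} showed that $\Theta(\log n)$ queries are necessary and sufficient for constant distortion. With logarithmically many queries they achieve $1+\epsilon$ for voting and $2+\epsilon$ for matching. Theorem~\ref{thm:adaptive} lowers the latter to $1+\epsilon$, also in their model. Like them, we ask an agent about her favorite among the objects on offer. Our adaptive lower bound uses layers of geometrically growing size, as do those of \cite{ABFV,AFV}. Filos-Ratsikas and Kalantzis \cite{FK} determine the number of value queries needed for a $(1+\epsilon)$-approximation among stable matchings.

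Our adaptive algorithm is an ascending auction \cite{DGS} with multiplicative increments, as in Zheng and Henzinger \cite{ZH}. Charging unsuccessful bidders to price increases is an idea from auctions with few rounds \cite{ALT,LKK}. What we add is a worst-case budget for each agent and a way to find her bids with few threshold queries.

\section{Preliminaries}

There are $n\ge2$ agents and $n$ objects. Agent $a$ reports a weak order on a nonempty set $A_a$ of acceptable objects, and she prefers each of them to being unmatched. The \emph{rank} of $h\in A_a$ is one plus the number of objects that she strictly prefers to $h$. Her private valuation $v_a$ takes values in $[0,1]$, represents her order on $A_a$, and is zero outside $A_a$. It is \emph{unit-sum} if its values sum to $1$. It is \emph{unit-range} if its maximum on $A_a$ is $1$ and its minimum on $A_a$ is $0$.

An \emph{edge} is a pair $(a,h)$ with $h\in A_a$, and a matching is a set of disjoint edges. The welfare of a matching $\mu$ is $\SW(\mu)=\sum_{(a,h)\in\mu}v_a(h)$. We write $\OPT$ for the largest welfare of any matching.

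\subsection{Notions of efficiency}

A matching is \emph{Pareto optimal} (PO) if no other matching makes some agent better off and none worse off. Let $s_r$ be the number of rank-$r$ edges in a matching $\mu$. Then $\mu$ is
\begin{itemize}
\item \emph{rank-maximal} if it lexicographically maximizes $(s_1,\dots,s_n)$;
\item \emph{max-cardinality rank-maximal} if it lexicographically maximizes $(|\mu|,s_1,\dots,s_n)$;
\item \emph{fair} if it lexicographically maximizes $(|\mu|,-s_n,\dots,-s_1)$.
\end{itemize}
In each case the tuple is the \emph{signature} of $\mu$. An \emph{$X$-matching} is a matching that satisfies the notion $X$. The following standard facts are proved in Appendix~\ref{app}.

\begin{claim}\label{clm:basic}
(i) Signature-based matchings are PO. (ii) A PO matching has welfare at least $1/n$ for unit-sum valuations and at least $1$ for unit-range valuations. (iii) Given any matching, one can compute from the rankings a PO matching that is at least as good for every agent. We call it a \emph{Pareto completion}. (iv) Under either normalization, $\OPT\ge1$.
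\end{claim}

\subsection{Queries and welfare loss}

A threshold query $(a,h,t)$ is answered Yes if $v_a(h)\ge t$, and No otherwise. All algorithms are deterministic and see the rankings. An algorithm is \emph{non-adaptive} if its queries depend only on the rankings, and \emph{adaptive} if they may also depend on earlier answers.

An algorithm for $X$ must always return an $X$-matching. Its \emph{loss}, or approximation ratio, is the supremum of $\SW(\mu^*)/\SW(\mu)$ over all rankings and consistent valuations. Here $\mu$ is the output and $\mu^*$ is an $X$-matching of maximum welfare. For PO we have $\SW(\mu^*)=\OPT$ by Claim~\ref{clm:basic}(iii).

\subsection{Optimizing lower estimates}

Let $w$ be nonnegative edge weights, and write $w(\nu)$ for the weight of a matching $\nu$. For signature-based $X$, let $\Best_X(w)$ be an $X$-matching of maximum weight. For PO, let it be a Pareto completion of a maximum-weight matching. Signatures are sums of vectors attached to edges, so both can be computed by the Hungarian method with lexicographically ordered vector weights. If $w(a,h)\le v_a(h)$ on all edges, then
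\begin{equation}\label{eq:best}
\SW(\Best_X(w))\ge w(\nu)\qquad\text{for every $X$-matching $\nu$.}
\end{equation}
For PO, inequality \eqref{eq:best} holds for every matching $\nu$.

\section{Algorithms using Threshold Queries}

We first treat adaptive algorithms and then prove the upper bound of Theorem~\ref{thm:main}.

\subsection{An adaptive \texorpdfstring{$(1+\epsilon)$}{(1+epsilon)}-approximation with logarithmically many queries}

The algorithm simulates an auction with fictitious prices $p_h$. Prices only rise, so a No stays informative for the rest of the run. The number of Yes answers is controlled by limiting how often an agent may bid.

Let $D=\lceil10/\epsilon\rceil$ and $\delta=1/D$. The \emph{levels} are the numbers $(1+\delta)^{-j}$ for $0\le j\le L$, where $L$ is the least integer with $(1+\delta)^{-L}\le\delta/n$. An \emph{offer} is a pair $(t,i)$ with $t$ a level and $i\in\{1,\dots,D\}$. Its \emph{surplus} is $i\delta t$. The offer is \emph{available} to agent $a$ if some $h\in A_a$, called a \emph{witness}, satisfies
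\[
v_a(h)\ge t\qquad\text{and}\qquad p_h\le(1-i\delta)t .
\]
One query tests availability and finds a witness. We ask whether $a$'s favorite acceptable object of price at most $(1-i\delta)t$ is worth at least $t$. If there is no such object, no query is needed.

\begin{algo}\label{alg:auction}
Start with the empty matching and zero prices. While some unmatched agent $a$ has not retired and has made fewer than $D^2$ bids, give her a turn:
\begin{enumerate}
\item If no offer is available to $a$, she retires.
\item Otherwise, find an available offer $(t,i)$ of largest surplus and a witness $h$. Agent $a$ \emph{bids}: she takes $h$, its previous holder becomes unmatched, and $p_h$ rises by $\delta t$.
\end{enumerate}
Return a Pareto completion of the final matching.
\end{algo}

\begin{theorem}\label{thm:adaptive}
For $\epsilon\in(0,1]$ and either normalization, Algorithm~\ref{alg:auction} returns a PO matching of welfare at least $\OPT/(1+\epsilon)$. It can be implemented with $O(\epsilon^{-1}\log n+\epsilon^{-3}\log^2(2/\epsilon))$ threshold queries to each agent.
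\end{theorem}

\begin{proof}
\textbf{Queries.} An agent has at most $D^2$ turns. If $(t,i)$ is available and $i>1$, then so is $(t,i-1)$. Call the level $t$ \emph{dead} for $a$ if $(t,1)$ is unavailable to her. A dead level has no available offers, and it stays dead because prices only rise.

In each turn of $a$, we test the offers $(t,1)$ in decreasing order of $t$, skipping the levels already found dead. We stop at the first level $t$ that is not dead, and if there is none she retires. Over the whole run these tests cost at most $L+1+D^2$ queries.

An offer of largest surplus has surplus at least $\delta t$, so its level lies in $[\delta t,t]$. There are $O(D\log D)$ such levels. For each of them, binary search finds the largest available $i$ with $O(\log D)$ queries. The total is $O(L+D^3\log^2D)$, and $L=O(D\log(Dn))$.

\step{Welfare.} Let $\mu$ be the matching and $p$ the prices when the loop ends. Let $u_a$ be the largest surplus available to $a$ at these prices, or $0$ if no offer is available. Since prices only rise, each bid of $a$ had surplus at least $u_a$.

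First we show that every edge satisfies
\begin{equation}\label{eq:dual}
v_a(h)\le\frac{1+\delta}{1-\delta}\,(u_a+p_h)+\frac\delta n .
\end{equation}
This is clear if $v_a(h)\le\delta/n$. Otherwise choose a level $t$ with $t\le v_a(h)<(1+\delta)t$. It suffices to show that $u_a+p_h\ge(1-\delta)t$, so we may assume $p_h\le(1-\delta)t$. Take the largest $i\le D$ with $p_h\le(1-i\delta)t$. Then $(t,i)$ is available, so $u_a\ge i\delta t$. Also $p_h\ge(1-(i+1)\delta)t$. Adding these proves \eqref{eq:dual}.

Next let $(a,h)\in\mu$, and let $(t,i)$ be the last bid of $a$. The price of $h$ has not changed since that bid, so
\[
u_a+p_h\le i\delta t+(1-i\delta)t+\delta t\le(1+\delta)v_a(h).
\]
Every object with a positive price is matched. Hence
\begin{equation}\label{eq:matched}
\sum_{a\text{ matched}}u_a+\sum_hp_h\le(1+\delta)\SW(\mu).
\end{equation}

Finally let $a$ be unmatched. If she retired, then $u_a=0$. Otherwise she made $D^2$ bids. Each of them raised a price by $\delta t\ge\delta u_a$, so together they raised prices by at least $u_a/\delta$. Therefore
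\[
\sum_{a\text{ unmatched}}u_a\le\delta\sum_hp_h\le\delta(1+\delta)\SW(\mu).
\]
With \eqref{eq:matched}, this gives $\sum_au_a+\sum_hp_h\le(1+\delta)^2\SW(\mu)$. Summing \eqref{eq:dual} over an optimal matching and using $\OPT\ge1$, we obtain
\[
\OPT\le\frac{(1+\delta)^3}{1-\delta}\SW(\mu)+\delta\,\OPT .
\]
Thus $\OPT/\SW(\mu)\le(1+\delta)^3(1-\delta)^{-2}\le e^{6\delta}\le e^{0.6\epsilon}\le1+\epsilon$. Pareto completion does not lower the welfare.
\end{proof}

\noindent\textbf{Remark.} The proof uses the normalization only through $v_a(h)\le1$ and $\OPT\ge1$. For arbitrary nonnegative valuations, ask each agent for the exact value of her first choice and divide all values by the largest answer. (If it is $0$, every matching is optimal.) Both conditions then hold, and a value query can simulate a threshold query. So Theorem~\ref{thm:adaptive} also holds in the value-query model of \cite{AFV}.

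\subsection{Non-adaptive algorithms: \texorpdfstring{$k$}{k} queries per (agent, object) pair}

From now on $K=k+1$. We begin with PO matchings and unit-sum valuations. Let
\[
\alpha=(9n)^{1/K},\qquad R=\lceil\alpha/3\rceil,\qquad \tau_r=\frac1{r\alpha^k}=\frac{\alpha}{9nr}.
\]
Since $1\le\alpha\le3\sqrt n$, we have $R\le n$ and $R\le\alpha$.

List each agent's acceptable objects from best to worst, breaking ties arbitrarily. Pad the list with positions of value $0$ up to position $n+1$. The padding is not queried and is treated as answering No.

\begin{algo}\label{alg:po}
For each agent do the following.
\begin{enumerate}
\item For each position $r$, ask the thresholds $1/(r\alpha^j)$ for $j=1,\dots,k$. Call $r$ \emph{silent} if all answers are No, that is, if its value is below $\tau_r$.
\item If $R$ is silent, let $c$ be the first silent position. Otherwise let $c$ be the first silent position after $R$.
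\item Let $w_r$ be the largest threshold answered Yes at a position $r'\ge r$, or $0$ if there is none. Then replace $w_1$ by $\max\{w_1,1/(3c)\}$.
\item Give the edge at position $r$ the weight $w_r$.
\end{enumerate}
Return $\Best_{\mathrm{PO}}(w)$.
\end{algo}

\begin{theorem}\label{thm:po}
For unit-sum valuations, Algorithm~\ref{alg:po} asks $k$ non-adaptive queries per pair and returns a PO matching with loss at most $\frac43(9n)^{1/(k+1)}$. For $k=1$ the loss is at most $4\sqrt n$.
\end{theorem}

The proof rests on the following lemma. It says that each estimate is accurate to a factor $\alpha$, apart from an error that is small compared with the agent's certified top value.

\begin{lemma}\label{lem:estimate}
Let $x_1\ge x_2\ge\cdots$ be the values along an agent's list. Then, for every $r$,
\[
w_r\le x_r\le\alpha w_r+\frac{\alpha}{3n}\,w_1 .
\]
\end{lemma}

\begin{proof}
Both $c$ and $\max\{c,R\}$ are silent. Hence $x_r<\tau_1$ for $r\ge c$, and $x_r<\tau_R$ for $r\ge\max\{c,R\}$. It follows that
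\[
\sum_{r\ge c}x_r\le(R-1)\tau_1+n\tau_R\le\frac{\alpha^2}{27n}+\frac{\alpha}{9R}\le\frac23 .
\]
So the positions before $c$ have total value at least $1/3$, which gives $x_1\ge1/(3c)$. A threshold answered Yes at a position $r'\ge r$ is at most $x_{r'}\le x_r$. This proves $w_r\le x_r$. For the other inequality there are three cases.

\step{Case 1: $r$ is not silent.} Let $j$ be the least index answered Yes at $r$. Then $x_r\le1/(r\alpha^{j-1})$. For $j>1$ this follows from the No at index $j-1$, and for $j=1$ it holds because the values sum to $1$. Hence $x_r\le\alpha w_r$.

\step{Case 2: $r$ is silent and $r<c$.} By the definition of $c$, position $R$ is not silent and $r<R$. So $w_r\ge\tau_R$, and $x_r<\tau_r\le R\tau_R\le\alpha w_r$.

\step{Case 3: $r\ge c$.} Here $x_r<\tau_c=\frac{\alpha}{3n}\cdot\frac1{3c}\le\frac{\alpha}{3n}w_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:po}]
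Let $\mu$ be the output and let $e$ be an edge of largest weight. Summing Lemma~\ref{lem:estimate} over the at most $n$ edges of any matching $\nu$ gives
\begin{equation}\label{eq:sum}
\SW(\nu)\le\alpha\,w(\nu)+\frac\alpha3\,w(e).
\end{equation}
Both $\nu$ and $\{e\}$ are matchings, so \eqref{eq:best} bounds $w(\nu)$ and $w(e)$ by $\SW(\mu)$. Hence $\OPT\le\frac43\alpha\,\SW(\mu)$.
\end{proof}

The next algorithm works for every notion and both normalizations. It uses geometric thresholds, shifted so that the sequence starts at $0$.

\begin{algo}\label{alg:all}
Let $M=n^2$ for unit-sum valuations and $M=n$ for unit-range valuations. Put $\gamma=(M+1)^{1/K}$ and $t_j=(\gamma^j-1)/M$. Ask the thresholds $t_1,\dots,t_k$ on every edge. Let the weight $w$ of an edge be the largest threshold answered Yes, or $0$ if there is none. Return $\Best_X(w)$.
\end{algo}

\begin{theorem}\label{thm:all}
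For each of the four notions, Algorithm~\ref{alg:all} has loss at most $2\gamma-1\le1+4(M^{1/K}-1)$.
\end{theorem}

\begin{proof}
We have $t_0=0$, $t_K=1$ and $t_{j+1}=\gamma t_j+(\gamma-1)/M$. So every edge satisfies
\[
w(a,h)\le v_a(h)\le\gamma\,w(a,h)+(\gamma-1)/M .
\]
By Claim~\ref{clm:basic}(i) and (ii), the output $\mu$ has $\SW(\mu)\ge n/M$. With \eqref{eq:best}, this gives
\[
\SW(\mu^*)\le\gamma\,w(\mu^*)+(\gamma-1)n/M\le(2\gamma-1)\SW(\mu).
\]
Finally, concavity of $x^{1/K}$ gives $\gamma-1\le\frac{M}{M-1}(M^{1/K}-1)\le2(M^{1/K}-1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We have $M=n^d$ except for PO with unit-sum valuations, so Theorem~\ref{thm:all} settles all other cases. In the remaining case put $\phi=n^{1/K}$. If $\phi\ge2$, Theorem~\ref{thm:po} gives loss at most $4\phi\le1+7(\phi-1)$. If $\phi<2$, Theorem~\ref{thm:all} gives loss at most $1+4(\phi^2-1)\le1+12(\phi-1)$.
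\end{proof}

\noindent\textbf{Remark.} The guarantee of Theorem~\ref{thm:po} extends to a signature-based notion $X$ if the output may differ from an $X$-matching for two agents. Take the weights of Algorithm~\ref{alg:po}, let $\mu=\Best_X(w)$, and let $e$ be a heaviest edge. If $w(e)>w(\mu)$, insert $e$ into $\mu$ and delete the edges that meet it. The result has weight at least $w(\mu^*)$ and at least $w(e)$. By \eqref{eq:sum}, its welfare is at least $\SW(\mu^*)/(\frac43\alpha)$. The next section shows that some relaxation is necessary.

\section{Lower Bounds}\label{sec:lb}

\subsection{Non-adaptive algorithms}

\begin{theorem}\label{thm:lb}
For all sufficiently large $n$, all $k\ge1$, each notion and each normalization, every non-adaptive algorithm with at most $k$ queries per pair has loss at least $1+(n^{d/(k+1)}-1)/400$. This holds even for strict and complete rankings.
\end{theorem}

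One family of instances serves all cases. Let $q\ge2$ and $n\ge9q$. Put $m=\lfloor(n-q-2)/q\rfloor$ and $z=n-mq$. Then
\begin{equation}\label{eq:sizes}
q+2\le z\le2q+1\qquad\text{and}\qquad m-2\ge\frac{n-4q-1}{q}\ge\frac n{2q}.
\end{equation}
The instance $I_q$ has $z$ agents called \emph{anchors} and $m$ \emph{blocks} of $q$ agents each. Its objects are $g_1,\dots,g_z$ and $b_{j,1},\dots,b_{j,q}$ for $1\le j\le m$. The rankings are strict and complete:
\begin{align*}
\text{the $s$-th anchor:}&\quad g_s\succ\text{the other $g$-objects}\succ\text{all remaining objects},\\
\text{an agent of block $j$:}&\quad g_1\succ g_2\succ b_{j,1}\succ\dots\succ b_{j,q}\succ\text{all remaining objects}.
\end{align*}
The unspecified parts of the orders are arbitrary. We write $b_j$ for $b_{j,1}$. A matching is \emph{canonical} if it gives $g_s$ to the $s$-th anchor for every $s$, and gives $b_{j,1},\dots,b_{j,q}$ to the agents of block $j$ for every $j$.

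\begin{lemma}\label{lem:canonical}
For each signature-based notion $X$, the $X$-matchings of $I_q$ are exactly the canonical matchings.
\end{lemma}

\begin{proof}
All canonical matchings are perfect and have the same rank counts: $s_1=z$, $s_r=m$ for $3\le r\le q+2$, and $s_r=0$ otherwise. It therefore suffices to show that every $X$-matching is canonical. Since $z\ge q+2$, an anchor has only $g$-objects at ranks up to $q+2$.

Only $g$-objects occur at rank $1$, so a rank-maximal matching assigns all of them at rank $1$. Any other edge of rank $r\le q+2$ then has $r\ge3$ and joins some $b_{j,r-2}$ to an agent of block $j$. Thus $s_2=0$ and $s_r\le m$ for $3\le r\le q+2$. Comparison with a canonical matching forces equality throughout. So every block is matched to its own objects, and the anchors hold the $g$-objects at rank $1$. Rank-maximal matchings are therefore canonical. As they are perfect, they coincide with the max-cardinality rank-maximal matchings.

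By comparison with a canonical matching, a fair matching is perfect and uses no rank above $q+2$. So the anchors hold all the $g$-objects, and every block is matched to its own objects. The contribution of the blocks to the signature is then fixed. Fairness forces every anchor to receive her first choice.
\end{proof}

The next lemma hides a large value for $b_j$ in each block. Under unit-sum, queries about other objects could reveal this value. We prevent that by compensating within an interval of values for $g_2$ that contains no threshold.

\begin{lemma}\label{lem:hide}
Let $\kappa=\min\{K,\ln n\}$, and let $(q,J)$ be either $(K+1,K)$ or $(2,2K)$. Suppose that $n\ge9q$ and $\Lambda:=n^d/(160q^2\kappa)>1$. Then every non-adaptive algorithm with at most $k$ queries per pair has loss at least $(1+\Lambda^{1/J})/2$ on $I_q$.
\end{lemma}

\begin{proof}
Put $\beta=\Lambda^{1/J}$ and $x_\ell=10q^2n^{-d}\beta^\ell$ for $0\le\ell\le J$. Then $x_J=1/(16\kappa)\le1/16$. The largest difference between consecutive terms is $\Delta=x_J(1-1/\beta)$. We have $\Delta\le x_J$ and $\Delta\le x_J\ln\beta\le2x_J(\ln n)/K$. The first bound when $\kappa=K$, and the second when $\kappa=\ln n$, give
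\begin{equation}\label{eq:delta}
K\Delta\le1/8 .
\end{equation}
The algorithm's queries on $I_q$ are fixed, so we may choose the valuations in view of them.

\step{Special agents.} Call $\ell\in\{1,\dots,J\}$ \emph{free} for an agent of block $j$ if none of her thresholds for $b_j$ lies in $(x_{\ell-1},x_\ell]$. Every block $j$ contains two agents with a common free index $\ell_j$. If $(q,J)=(K+1,K)$, each agent has a free index because $k<K$, and we apply the pigeonhole principle. If $(q,J)=(2,2K)$, the two agents have at most $2k<J$ thresholds for $b_j$ between them. Fix two such agents in each block and call them \emph{special}.

By \eqref{eq:delta}, the interval $[1/4,3/8]$ contains $K$ disjoint half-open intervals of length $\Delta$. So each special agent $a$ has an interval $(y_a,y_a+\Delta]$, with $1/4\le y_a\le3/8-\Delta$, that contains none of her thresholds for $g_2$.

\step{Valuations.} Fix $0<\eta<x_0$. Every block agent's values after the third position form a fixed strictly decreasing sequence that has sum $\eta$ and ends in $0$. A special agent $a$ of block $j$ is either \emph{low}, with $x=x_{\ell_j-1}$, or \emph{high}, with $x=x_{\ell_j}$. Her values for $(g_1,g_2,b_j)$ are
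\[
\bigl(1-\eta-y_a-x_{\ell_j},\;\;y_a+x_{\ell_j}-x,\;\;x\bigr)\ \text{ for unit-sum},\qquad(1,\tfrac12,x)\ \text{ for unit-range}.
\]
The other block agents use $(\frac23-\eta-x_0,\frac13,x_0)$ and $(1,\frac12,x_0)$, respectively. In each triple the first entry is at least $1/2$, the second lies strictly between the first and the third, and the third exceeds $\eta$. So these valuations are normalized and agree with the rankings. By the choice of $\ell_j$ and $y_a$, a special agent gives the same answers whether she is low or high.

If $d=2$, an anchor values her $r$-th choice at $2(n+1-r)/(n(n+1))$, which is less than $2/n$. If $d=1$, she values her first choice at $1-\eta$ for unit-sum and at $1$ for unit-range. Her remaining values then decrease strictly, have sum $\eta$ and end in $0$.

The output $\mu$ does not depend on which special agents are high. Call a block \emph{active} if neither of its special agents holds $g_1$ or $g_2$ in $\mu$. At most two blocks are inactive. For a signature-based notion, $\mu$ is canonical by Lemma~\ref{lem:canonical}, so all blocks are active. In each active block $j$, choose a special agent $a_j$ who does not hold $b_j$, and make her high. Make all other special agents low.

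\step{The welfare of the output.} Put $B=5qn^{1-d}$ and $S=\sum_{j\text{ active}}x_{\ell_j-1}$. By \eqref{eq:sizes},
\[
S\ge(m-2)x_0\ge B .
\]
We bound $\SW(\mu)$ object by object, recalling that $\mu$ is canonical when $d=2$.
\begin{itemize}
\item The $g$-objects and the objects $b_j$ of inactive blocks contribute at most $B$. Indeed, they contribute at most $z+2\le5q$ if $d=1$, and at most $2z/n\le5q/n$ if $d=2$.
\item For an active block $j$, the holder of $b_j$, if any, is not $a_j$. She values $b_j$ at most at $x_{\ell_j-1}$.
\item Every other object contributes at most $\eta$.
\end{itemize}
Hence $\SW(\mu)\le2S+n\eta$.

\step{A better matching.} For all active $j$, delete from $\mu$ the edges at $a_j$ and at $b_j$, and add the edge $(a_j,b_j)$. Agent $a_j$ held none of $g_1,g_2,b_j$, so the deleted edges are worth at most $S+n\eta$ in total. The added edges are worth $\beta S$.

For PO, take a Pareto completion of the result. For a signature-based notion, give the former holder of $b_j$ the former object of $a_j$, which yields a canonical matching. In both cases we obtain an $X$-matching of welfare at least $\SW(\mu)+(\beta-1)S-n\eta$. Since $S\ge B$, for small $\eta$ the loss is at least
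\[
1+\frac{(\beta-1)S-n\eta}{2S+n\eta}\ge1+\frac{\beta-1-n\eta/B}{2+n\eta/B}.
\]
Letting $\eta\to0$ gives $(1+\beta)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Put $\phi=n^{d/K}$. Take $n$ large enough that $640\ln n\le\sqrt n$, which also gives $n\ge9(\ln n+1)\ge18$.

\step{Case 1: $\phi\le216$.} Apply Lemma~\ref{lem:hide} with $(q,J)=(2,2K)$. Here $\Lambda\ge n^d/(640\ln n)\ge n^{d/2}$, so $\Lambda^{1/J}\ge\phi^{1/4}$. The loss therefore exceeds $1$ by at least $(\phi^{1/4}-1)/2\ge(\ln\phi)/8$. By concavity, $\ln\phi\ge(\phi-1)(\ln216)/215\ge(\phi-1)/50$, which gives the bound.

\step{Case 2: $\phi>216$.} Now $K=d\ln n/\ln\phi<\ln n$, so $\kappa=K$ and $n\ge9(K+1)$. Apply Lemma~\ref{lem:hide} with $(q,J)=(K+1,K)$. We have $160K(K+1)^2\le54^K$ for all $K\ge2$: it holds at $K=2$, and the left side grows by a factor of at most $8/3$ when $K$ increases by one. So $\Lambda^{1/J}\ge\phi/54>1$, and the loss is at least $\phi/108\ge1+\phi/216$.
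\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Remark.} For $k=1$ and $d=2$, Case~2 gives a loss of at least $n/108$, whereas \cite[Thm.~6]{MML} asserts $O(n^{2/3})$. The proof in Appendix~B.1 of that paper uses the following step: if some agent values her first choice at $n^{-1/3}$ or more, then the output has welfare at least $n^{-1/3}$. For signature-based notions this is false. In $I_q$ every block agent values her first choice at $1/2$ or more, but no signature-based matching gives it to her. The objection does not apply to their result for PO matchings.

\subsection{Adaptive algorithms}

\begin{theorem}\label{thm:lbadaptive}
Let $n$ be sufficiently large and let $n^{-1/3}\le\epsilon\le1$. Under either normalization, every algorithm for PO with loss at most $1+\epsilon$ asks some agent $\Omega(\epsilon^{-1}\log n)$ queries on some input. This holds even if each query reveals the exact value of the object concerned.
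\end{theorem}

\begin{proof}
Put $\rho=1+7\epsilon$ and $L=\lfloor\ln n/(4\ln\rho)\rfloor=\Theta(\epsilon^{-1}\log n)$. For $0\le\ell\le L$, create a \emph{layer} of $n_\ell$ objects, where $n_\ell$ is the least power of two that is at least $\rho^\ell$. Then $n_\ell<2n^{1/4}$, so the layers contain $O(n^{7/12}\log n)$ objects in total. Add one dummy object. All other objects are unacceptable to everyone.

Let $n'$ be the largest power of two not exceeding $n$, and call $n'$ of the agents \emph{main}. For each layer $\ell$, split the main agents evenly among its $n_\ell$ objects. The agents assigned to an object are its \emph{fans}, and each object has at least $n^{3/4}/4$ of them. A main agent lists her objects from layers $0,1,\dots,L$ in this order, followed by the dummy. Every other agent copies the list of some main agent.

The \emph{base value} of an object in layer $\ell$ is $\rho^{-\ell}$, and that of the dummy is $0$. In the \emph{base profile}, every agent values each object on her list at its base value. This profile is unit-range. For unit-sum, divide all values in this proof by $\sum_{\ell=0}^L\rho^{-\ell}$. Each layer has total base value in $[1,2)$, so the total base value $W$ of all layers is at least $L+1$.

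Suppose that an algorithm asks each agent at most $\lambda$ queries, where $12\lambda+8\le L+1$. Let $\mu$ be its output on the base profile. Call a layer object \emph{closed} if more than half of its fans were asked about it. A closed object in layer $\ell$ accounts for more than $n'/(2n_\ell)\ge n'\rho^{-\ell}/4$ queries to main agents. So the closed objects have total base value at most $4\lambda$. The layers $0,\dots,\lambda+1$ have total base value at most $2\lambda+4$. Call the layer objects that are neither closed nor in these layers \emph{targets}. Their total base value is at least $W-6\lambda-4\ge W/2$.

Construct a matching $\nu$ that gives every layer object to one of its fans. For a target, we require a fan who was not asked about it and does not hold it in $\mu$. A greedy choice succeeds, since each object has at least $n^{3/4}/8-1$ candidates, which exceeds the number of layer objects.

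For each target $h$, let $\ell$ be its layer and $a$ its holder in $\nu$. Put $\theta=(\rho-1)\rho^{-\ell}/3$. Raise $v_a(h)$ by $\theta$. Among $a$'s objects in layers $1,\dots,\lambda+1$ there is one about which she was not asked; lower her value for it by $\theta$. Consecutive base values down to layer $\ell$ differ by at least $3\theta$, so her ranking is unchanged. Her normalization and all her answers are also unchanged.

The algorithm therefore still returns $\mu$. No holder in $\mu$ values her object above its base value, so $\SW(\mu)\le W$. On the other hand,
\[
\SW(\nu)\ge W+\frac{\rho-1}3\cdot\frac W2>(1+\epsilon)W .
\]
So a loss of at most $1+\epsilon$ requires $\lambda>(L-7)/12$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} determines, up to absolute constants, what deterministic non-adaptive threshold queries can achieve for all four notions. With unit-sum valuations, a signature-based notion doubles the exponent of the loss. Allowing two agents to deviate from such a matching removes this cost. We have not tried to optimize the constants.

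Our results for adaptive queries are less complete. They are tight only for Pareto optimality and $\epsilon\ge(\log n)^{-1/3}$, and for very small $\epsilon$ the bound of \cite{MML} is still the better one. The auction may leave agents unmatched or at poor ranks, so it does not yield signature-based matchings. We do not know whether $O(\log n)$ queries per agent give a constant approximation for those notions. Randomized thresholds are another natural direction, given the gains from randomization shown in \cite{LV,AFV}.

\appendix
\section{Proof of Claim~\ref{clm:basic}}\label{app}

(i) A Pareto improvement keeps every matched agent matched at a rank that is no larger. It also lowers some rank or matches a new agent. So the smallest rank whose count changes gains edges. If the size is unchanged, the largest rank whose count changes loses edges. Hence all three signatures improve.

(ii) It suffices to show that some agent holds a rank-$1$ object, since such an object is worth at least $1/n$ under unit-sum and exactly $1$ under unit-range. Suppose that no agent does, and let each agent point to one of her rank-$1$ objects. If one of these objects is unmatched, giving it to an agent who points to it is a Pareto improvement. Otherwise let each of them point to its holder. The pointers contain a cycle, and trading along it is a Pareto improvement.

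(iii) Consider the matchings that are at least as good as the given one for every agent. Choose one that maximizes the sum of $n+1-\text{rank}$ over its edges. This is a maximum-weight matching problem in a subgraph, with the constraint that the agents already matched stay matched. A Pareto improvement of the result would also be feasible and would have a larger sum.

(iv) Under unit-range, give one agent her first choice. Under unit-sum, take a uniformly random bijection from agents to objects and discard the unacceptable pairs. The expected welfare is $1$. \qed

\end{document}
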